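\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\st}{\operatorname{st}}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Straight Skeletons of Three-Dimensional Polyhedra Have Subquartic Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the worst-case size of the straight skeleton of a nonconvex polyhedron with $n$ facets. Barequet, Eppstein, Goodrich, and Vaxman showed that it can be $\Omega(n^2\alpha^2(n))$, and counting quadruples of facets bounds it by $O(n^4)$. We prove that the quartic bound is not tight: the skeleton always has $o(n^4)$ features. This holds for degenerate polyhedra, for any genus, and for every way of resolving the ambiguities of the offset process. More generally, every continuous function on $\R^d$ assembled from $n$ affine functions has $o(n^{d+1})$ faces, a statement in which the exponent is known to be best possible. The proof passes to a limit of hyperplane arrangements and gives no explicit rate.
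\end{abstract}

\section{Introduction}

When the sides of a polygon move inward at unit speed, its corners trace a plane graph called the straight skeleton. Aichholzer {\it et al.}~\cite{aaag} introduced this structure and showed that it has linear size. They also interpreted it as the projection of a \emph{roof}, whose height over a point is the time at which the moving boundary arrives there.

The same process can be applied to the facets of a polyhedron, but its outcome is much less well understood. A moving facet can break into many pieces, and at some events the boundary can continue in several ways. The roof is not defined as a lower envelope of distance functions, so the nearly cubic bound for medial axes~\cite{sharir} does not apply. Each event is a meeting of four moving planes, which gives $O(n^4)$ events. We ask whether a constant fraction of these meetings can really occur, and show that the answer is no.

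\subsection{Related Prior Work}

Barequet {\it et al.}~\cite{begv} proved an $O(n^2)$ bound for orthogonal polyhedra. For general polyhedra they gave a lower bound of $\Omega(n^2\alpha^2(n))$, where $\alpha$ is the inverse Ackermann function, and bounded the number of events by the number of quadruples of facets. Aurenhammer and Walzl~\cite{aw} later gave a systematic treatment of the ways in which a vertex can be offset. We know of no published improvement on the quartic upper bound.

A roof is a continuous function assembled from a given list of affine functions. In one variable, the graphs of such functions are the monotone paths in a line arrangement. Improving on Matou\v sek~\cite{mat}, Balogh {\it et al.}~\cite{brsss} constructed paths with $n^{2-O(1/\sqrt{\log n})}$ turns. Dumitrescu~\cite{dum} obtained subquadratic upper bounds when the number of slopes is fixed. Pinchasi and Rote~\cite{pr} related monotone paths to antichains of linearly separable sets, and we use the dual of their partial order. Zanotti~\cite{zan} showed that in $d$ variables the maximum number of pieces lies between $n^{d+1-O(1/\sqrt{\log n})}$ and $O(n^{d+1})$.

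Our proof borrows three classical ideas. It examines the neighborhood of a random vertex, as in the local limits of Benjamini and Schramm~\cite{bs}. It draws line arrangements as rhombic tilings, following de Bruijn~\cite{db}. Finally, it uses a rigidity statement for families of straight lines, in the spirit of the theorem of Graf and Sauer on webs~\cite{gs}; the version we need is proved below.

\subsection{Our Results}

\begin{itemize}
\item We show that the straight skeleton of a polyhedron with $n$ facets in $\R^3$ has complexity $o(n^4)$. No general position is assumed, and the bound does not depend on the rule used at ambiguous events.
\item We prove the corresponding bound $o(n^{d+1})$ in every fixed dimension $d$.
\item We obtain both from the same bound for arbitrary continuous functions with $n$ affine components. This improves the upper bound of~\cite{zan}, whose lower bound rules out a polynomial saving at that level of generality.
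\end{itemize}

The argument is not quantitative, and it does not determine the exact order of growth of the skeleton.

Section~\ref{s:roofs} reduces the problem to a statement about a typical vertex of a hyperplane arrangement. Section~\ref{s:planes} shows that, in a two-dimensional flat through such a vertex, either there are at most three directions or the crossings along each line are asymptotically evenly spaced. Section~\ref{s:bounds} combines this information over all the flats. The arrangement splits locally into an uneven part, governed by a finite-dimensional space of sign vectors, and an even part, where a packing argument applies.

\section{Roofs and Arrangements}\label{s:roofs}

\subsection{Definition}

A continuous function $f:\R^d\to\R$ is a \emph{selection} of distinct affine functions $g_1,\dots,g_n$ if $f(p)\in\{g_1(p),\dots,g_n(p)\}$ for every $p$. Call $p$ and $q$ equivalent if $f(p+v)-f(p)=f(q+v)-f(q)$ for all small $v$. The \emph{faces} of $f$ are the connected components of the equivalence classes.

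Let $P\subset\R^d$ be a bounded polyhedron, and let $g_i$ be the signed distance from the hyperplane of its $i$th facet, increasing inward. However the events are resolved, the wavefront at time $t$ lies in the hyperplanes $g_i=t$, and it passes over each point of $P$ exactly once. The arrival time has a compact graph, so it is continuous. Extended by zero outside $P$, it is a selection $f$ of the $g_i$ and the zero function.

The \emph{straight skeleton} is the set swept by the wavefront faces of dimension at most $d-2$, that is, the set where $f$ is not locally affine. Its \emph{complexity} is the number of faces of $f$ in $P$. For $d=3$ these are its vertices, edges, sheets, and cells. The auxiliary seams drawn in~\cite{begv} inside flat parts of an orthogonal wavefront are not included.

\begin{theorem}\label{t:selection}
For fixed $d\ge1$, the maximum number of faces of a selection of $n$ affine functions on $\R^d$ is $o(n^{d+1})$.
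\end{theorem}

\begin{corollary}\label{c:skeleton}
Every straight skeleton of a polyhedron with $n$ facets in $\R^d$ has complexity $o(n^{d+1})$. In three dimensions its complexity is $o(n^4)$.
\end{corollary}

\subsection{Reduction to Simple Arrangements}

Put $D=d+1$. An arrangement of nonvertical hyperplanes in $\R^D$ is \emph{simple} if any $D$ of them meet in exactly one point and no $D+1$ meet. Order its full-dimensional cells by setting $\sigma\le\sigma'$ if every hyperplane below $\sigma$ is also below $\sigma'$. An \emph{up-set} is a set of cells closed upward in this order.

Given up-sets $U_1,\dots,U_D$, call a tuple $(h_1,\dots,h_D)$ of distinct hyperplanes \emph{pivotal} if, for every $i$, there are cells $\sigma^-\notin U_i$ and $\sigma^+\in U_i$ that are incident to the vertex $h_1\cap\dots\cap h_D$ and separated only by $h_i$.

\begin{theorem}\label{t:pivotal}
For fixed $D\ge2$, a simple arrangement of $n$ nonvertical hyperplanes in $\R^D$, with any $D$ up-sets, has $o(n^D)$ pivotal tuples.
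\end{theorem}

\begin{lemma}\label{l:reduction}
Theorem~\ref{t:pivotal} implies Theorem~\ref{t:selection}.
\end{lemma}

\begin{proof}
Consider the arrangement of the graphs of the $g_j$. Each face of $f$ is the projection of a union of faces of this arrangement. In particular, only $O(n^{D-1})$ faces of $f$ are unbounded.

Call a point $v$ a \emph{corner} if the graph of $f$ contains $D$ facets of the arrangement, incident to $v$, whose hyperplanes meet only in $v$. Over a neighborhood of the projection of any other point of the graph, $f$ is a selection of functions whose graphs share a line. Its faces there are locally invariant under translation in one direction. Hence an extreme point of the closure of a bounded face lifts to a corner. It suffices to count the faces of the arrangement incident to corners. Fix a constant $K$.

\emph{Corners on more than $K$ hyperplanes.} Call a set of hyperplanes through $v$ independent if their normals are, and let $b(v)$ count the independent $D$-sets, or bases. Then $\sum_v b(v)\le n^D$, and some hyperplane $g$ through $v$ belongs to at most $Db(v)/K$ bases. We use the following consequence of Zaslavsky's formula~\cite{zas}: an affine arrangement has at most as many cells as it has subsets with independent normals.

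Consider the faces at $v$ spanning a given flat $Z$. Write $Z=\bigcap B$ with $B$ independent, taking $g\in B$ if $Z\subset g$. If $Z\subset g$, the number of these faces is at most the number of independent supersets of $B$. Otherwise their cones at $v$ come in opposite pairs, and each pair meets a fixed translate of $g$ in one cell. Their number is then at most twice the number of independent supersets of $B\cup\{g\}$. Extend each superset to a basis. This basis contains $g$, and it is charged at most $2\cdot3^D$ times. These corners therefore contribute $O(n^D/K)$ faces.

\emph{Corners on at most $K$ hyperplanes.} Every selection is a maximum of minima of subfamilies of the $g_j$~\cite{ov}. Thus ``lying above the graph of $f$'' is a monotone Boolean function $U$ of the set of hyperplanes below a point. Replace each hyperplane by its three vertical translates by $-\eta,0,\eta$, with $\eta$ small. Then perturb by a much smaller amount to make the arrangement simple. Independently for each $i$, choose a random copy of each hyperplane, and let $U_i$ be the up-set obtained by evaluating $U$ on the chosen copies.

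Let $v$ be a corner with facets $F_i\subset h_i$, and let $y$ be the vertex formed by the middle copies of $h_1,\dots,h_D$. With probability at least $3^{-K}$, the $i$th choice takes the middle copy of $h_i$ and, for every other $g$ through $v$, the outer copy that has $y$ on the side on which $g$ has $F_i$. The hyperplanes missing $v$ have the correct side automatically. In that event a cell at $y$ belongs to $U_i$ exactly when it is above the middle copy of $h_i$.

So $y$ gives a pivotal tuple with probability at least $3^{-KD}$, and different corners give different tuples. By Theorem~\ref{t:pivotal} there are $o(n^D)$ such corners, each incident to at most $3^K$ faces. Since $K$ was arbitrary, the lemma follows.
\end{proof}

\subsection{A Limit Arrangement}

Suppose from now on that Theorem~\ref{t:pivotal} fails. Take a sequence of arrangements with $n\to\infty$ in which a fixed positive fraction of the tuples are pivotal, and form its ultraproduct along a nonprincipal ultrafilter. This is an arrangement over an ordered field ${}^*\R\supset\R$. An element of such a field is \emph{finite} if its absolute value is bounded by a real number. It then differs infinitesimally from a real number, its standard part $\st$. The integers $K,N,R$ and all indices below are ordinary integers.

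Let $V$ be the set of ordered $D$-tuples of distinct hyperplanes. We use the same letter for a tuple and its vertex. The uniform distributions induce a countably additive probability measure $\mu$ on $V$, the Loeb measure~\cite{loeb}. Ultraproducts of sets of tuples are measurable, and every event used below is obtained from these by countable Boolean operations. The pivotal tuples have positive measure.

The $i$th \emph{axis} of $x=(h_1,\dots,h_D)$ is the line $L_i=\bigcap_{j\ne i}h_j$. Orient all lines of the finite arrangements. Let $T_i$ replace $h_i$ by the next hyperplane along $L_i$, cyclically. This is an invertible measure-preserving map of $V$. We write $L_i(t)$ for the vertex $T_i^tx$, and index the vertices of any line from a base vertex in the same way.

We use Birkhoff's ergodic theorem in the following form. The forward and backward averages of a bounded measurable function along a $T_i$-orbit converge almost everywhere to its conditional expectation on the invariant sets. In particular, almost every point of a measurable set returns to that set with positive limiting frequency in both directions. Whenever we discard a null set, we also discard its images under the countable group generated by the $T_i$ and the permutations of the entries.

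The zone theorem~\cite{ess} says that the cells meeting a hyperplane have total complexity $O(n^{D-1})$. So the unbounded cells have $O(n^{D-1})$ vertices. Also, the sum over all cells of the number of facets times the number of vertices is $O(n^D)$, so only $O(n^D/K)$ vertices lie on cells with more than $K$ facets. After discarding a null set, every cell at $x$ is therefore a polytope with finitely many faces.

Let $G=G(x)$ be the union of the closed cells separated from a cell at $x$ by finitely many hyperplanes. It is convex, and each segment in it passes through finitely many cells. Consequently, if $Z$ is a flat of the arrangement, any two vertices in $Z\cap G$ are joined by a finite path of edges in $Z$. A hyperplane that meets $Z\cap G$ passes through one of these vertices.

Unless stated otherwise, \emph{lines}, \emph{planes}, and \emph{hyperplanes} are now the flats of the arrangement of dimensions $1$, $2$, and $D-1$ that meet $G$, and \emph{crossing} means crossing inside $G$. All statements concern almost every $x$.

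\section{Planes of the Arrangement}\label{s:planes}

\subsection{Directions}

In a two-dimensional flat $E$ of a finite arrangement, sort the lines by slope and assign them unit vectors $u_\ell$ at equally spaced angles in $[0,\pi)$, in that order. The line arrangement is dual to a rhombic tiling of a regular polygon~\cite{db,fw}. The vertex $\ell\cap m$ corresponds to a rhombus with sides $u_\ell,u_m$, and the rhombi of $\ell$ form a \emph{ribbon}, glued along sides parallel to $u_\ell$.

There is thus a homeomorphism $\Phi$ from $E$ to the interior of the polygon, taking vertices to centers of rhombi and lines to the polygonal midlines of their ribbons. Consecutive vertices are at distance $1$ along a midline. The midline of $\ell$ is a graph over the direction perpendicular to $u_\ell$. We carry these maps to the ultraproduct, and translate each so that some vertex of $E\cap G$ maps to the origin.

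\begin{lemma}\label{l:drift}
Every line $\ell$ of a plane $E$ has a drift $w_\ell\in\R^2$, independent of $\st u_\ell$, such that $\Phi(\ell(t))=tw_\ell+o(|t|)$ as $t\to\pm\infty$. Two lines $\ell,m$ of $E$ cross if and only if $\det(w_\ell,w_m)\ne0$. For fixed $\ell$, the sign of this determinant tells from which side $m$ crosses $\ell$.
\end{lemma}

\begin{proof}
The drift is the ergodic average of $\st(\Phi(\ell(t+1))-\Phi(\ell(t)))$. The rhombus of $\ell\cap m$ advances the ribbon by $|\det(u_\ell,u_m)|$ perpendicular to $u_\ell$. At a random vertex the two slope ranks form a uniformly random pair, so this quantity almost surely has positive standard part. Its ergodic average is then positive, which gives $\det(\st u_\ell,w_\ell)\ne0$.

If $w_\ell,w_m$ are independent, then $\Phi(m(t))$ and $\Phi(m(-t))$ lie on opposite sides of the midline of $\ell$ for large $t$, as indicated by the determinant. So the lines cross.

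Suppose that crossings of lines with parallel drifts have positive measure. Then for some reals $\kappa,\theta>0$ there is a typical line $\ell$ along which lines $m$ with $w_m\parallel w_\ell$ and $|\det(\st u_m,w_m)|\ge\kappa$ occur with frequency $\theta$. Index each such $m$ from its crossing with $\ell$. By monotone convergence of conditional expectations, for every $\delta>0$ there is a $K$ such that those which also satisfy
\[
|\Phi(m(t))-\Phi(m(0))-tw_m|\le K+\delta|t|\qquad\text{for all }t
\]
have frequency at least $\theta/2$.

For large $R$, at least $\theta R/3$ of them cross $\ell$ between $\ell(0)$ and $\ell(R)$. If $\delta<\kappa/4$, the ribbon of each has area at least $\kappa R/2$ between $m(0)$ and $m(R)$. All these pieces lie in a rectangle of length $O(R)$ and width $O(\delta R)$, parallel to $w_\ell$. Each rhombus belongs to only two ribbons, so $\theta\kappa R^2/12=O(\delta R^2)$, with an absolute implied constant. This is false for small $\delta$.
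\end{proof}

The \emph{directions} of $E$ are the unoriented directions of its drifts. There are at least two. Lines of $E$ with the same direction are called \emph{parallel}.

The drift describes only the combinatorics. To describe the geometry, let $a(t)$ be the signed Euclidean distance from $\ell(0)$ to $\ell(t)$. Call $\ell$ \emph{regular} if for every real $\delta>0$ there is a $K$ such that
\begin{equation}\label{e:regular}
\left|\frac{a(t)}{a(R)}-\frac tR\right|\le\delta
\qquad\text{whenever }R\ge K\text{ and }|t|\le R/\delta .
\end{equation}

\subsection{Blow-Ups}

Fix a plane $E$ and integers $R_\nu\to\infty$. Let $F$ be an ultrapower of ${}^*\R$ along a nonprincipal ultrafilter on the indices $\nu$, and identify the corresponding ultrapower of $E$ with $F^2$. Let $\Omega\subset F^2$ consist of the sequences $p=(p_\nu)$ with $|\Phi(p_\nu)|=O(R_\nu)$. Let $\pi(p)\in\R^2$ be the ultralimit of $\st\Phi(p_\nu)/R_\nu$. We call $(\Omega,\pi)$ a \emph{blow-up}, and $\R^2$ its \emph{model}. The tiled polygon is convex and contains two midlines with independent drifts, so $\pi$ is onto.

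A straight line in $F^2$ \emph{represents} a model line $\lambda$ if they have affine equations $\varphi=0$ and $\psi=0$ such that $\varphi(p)$ has the sign of $\psi(\pi(p))$ whenever $p\in\Omega$ and $\psi(\pi(p))\ne0$. A representative need not come from the arrangement. It is \emph{even} if it has an affine coordinate whose standard part, at each of its points $p\in\Omega$, equals a fixed affine coordinate of $\pi(p)$ on $\lambda$.

By Lemma~\ref{l:drift}, a line $\ell$ of $E$ represents $\R w_\ell$. Condition~\eqref{e:regular} says exactly that $\ell$ is even in every blow-up. In particular, regularity does not depend on the base vertex or the orientation.

\begin{lemma}\label{l:represent}
Let $m$ be a line of $E$, and let $\lambda$ be a model line parallel to $w_m$. Then $\lambda$ has a representative through any given $q\in\Omega$ with $\pi(q)\in\lambda$. If $m$ is regular, then $\lambda$ also has an even representative. The set $\Omega$ is convex.
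\end{lemma}

\begin{proof}
Call a sequence of lines $\varepsilon$-\emph{accurate} if, for an ultrafilter set of $\nu$, the sign condition holds at all $p\in E$ for which $\Phi(p)/R_\nu$ has norm at most $1/\varepsilon$ and distance at least $\varepsilon$ from $\lambda$. If such sequences exist for every $\varepsilon>0$, a diagonal choice among them gives a representative.

Let $\ell$ cross $m$, and let $\lambda$ meet $\R w_\ell$ at $\tau w_\ell$. Given a rational $\delta>0$, choose rational vectors $u,w$ and an integer $K$ such that $m'=m$ satisfies
\[
|u_{m'}-u|\le\delta,\qquad
|\Phi(m'(t))-\Phi(m'(0))-tw|\le K+\delta|t|\quad\text{for all }t,
\]
where $m'(0)$ is the crossing with $\ell$. There are only countably many conditions of this form. So lines $m'$ satisfying this one cross $\ell$ with positive limiting frequency in both directions, and we may choose one at index $\tau R_\nu+o(R_\nu)$. Its midline is a graph in a direction uniformly transverse to $w_m$. The resulting sequence is therefore $\varepsilon$-accurate once $\delta$ is small enough in terms of $\varepsilon$, $m$, and $\lambda$. If $m$ is regular, add~\eqref{e:regular} to the conditions on $m'$. The diagonal choice is then even.

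To pass through $q$, take representatives of the two translates of $\lambda$ at distance $\varepsilon/2$, with consistently signed equations. They have opposite signs at $q$. The convex combination of their equations that vanishes at $q$ is $\varepsilon$-accurate, and we diagonalize again.

Finally, enclose the images of two points of $\Omega$ in the interior of a parallelogram whose sides have representatives. If the segment between the points left $\Omega$, then by continuity of $\Phi$ it would contain a point of $\Omega$ mapping outside the parallelogram. One of the four affine equations would have opposite signs at this point and at both endpoints, which is impossible.
\end{proof}

Representatives of two crossing model lines meet in $\Omega$, since $\Omega$ is convex and contains points with all four sign patterns. Their intersection maps to the intersection in the model. It follows that $\pi$ maps the part of a representative in $\Omega$ monotonically onto its model line.

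\subsection{Rigidity}

Call a blow-up \emph{affine} if $\pi=\st$ on $\Omega$ in suitable affine coordinates on $F^2$. In that case every representative is even.

\begin{lemma}\label{l:rigid}
In any blow-up the following hold.
\begin{enumerate}
\item[(i)] If two crossing model lines in directions of $E$ have even representatives, the blow-up is affine.
\item[(ii)] If $E$ has at least four directions, the blow-up is affine.
\item[(iii)] Suppose that every model line in one direction of $E$ has an even representative. Then all representatives in this direction are even. If moreover $E$ has at least three directions, the blow-up is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Use model coordinates $(s,t)$ whose axes have directions of $E$. Let $\ell_t$ and $m_s$ denote representatives of the horizontal and vertical model lines. Use coordinates $(X,Y)$ on $F^2$ with axes $\ell_0$ and $m_0$, oriented as in the model.

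(i) We prove slightly more. Suppose that $\st X=\xi(s)$ on $\ell_0\cap\Omega$ and $\st Y=\eta(t)$ on $m_0\cap\Omega$, where $\xi,\eta$ are continuous nondecreasing maps of $\R$ onto $\R$. We claim that
\begin{equation}\label{e:product}
(\st X,\st Y)=(\xi(s),\eta(t))\quad\text{throughout }\Omega .
\end{equation}
For $t\ne0$, the line $\ell_t$ has an equation $Y=a+bX$ with $\st a=\eta(t)$. It avoids $\ell_0\cap\Omega$, which contains every point of $\ell_0$ with finite $X$. So $b$ is infinitesimal. The lines $m_s$ behave symmetrically. Enclosing a point of $\Omega$ between two lines of each kind shows that its coordinates are finite, and shrinking the model rectangle gives~\eqref{e:product}. Part (i) is the case $\xi(s)=s$, $\eta(t)=t$.

(ii) Fix four directions. We first show that there is a real $K>1$ with the following property. If $p,q,r\in\Omega$ lie in this order on a representative in one of these directions, then
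\begin{equation}\label{e:symmetry}
|\pi(r)-\pi(q)|>K|\pi(q)-\pi(p)|\quad\Longrightarrow\quad|r-q|>|q-p| .
\end{equation}
Draw representatives of the other three directions through $q$. Number the eight model rays cyclically, starting with the one toward $\pi(r)$. Let $v_1,\dots,v_8$ be vectors along the corresponding rays in $F^2$, with $v_{i+4}=-v_i$.

Consider rays $i$ and $i+1$. Projection from the first to the second along either of the two remaining directions multiplies model distances from $\pi(q)$ by a positive constant. Call the two constants $\alpha_i<\beta_i$. Given points $q+av_i$ and $q-a'v_i$ at positive model distance from $q$, use representatives to project the first in the direction belonging to $\alpha_i$ and the second in the direction belonging to $\beta_i$. We obtain points $q+bv_{i+1}$ and $q-b'v_{i+1}$. The two projecting lines meet at a point $q+zv_i+z'v_{i+1}$ with
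\[
z\,(b/a-b'/a')=b+b'.
\]
The same calculation in the model gives a negative coordinate, since $\alpha_i<\beta_i$. The sign of $z$ agrees with the model, so $b/b'<a/a'$.

Start with two points at model distance $\tau$ on rays $1$ and $5$, and perform this step for $i=1,2,3,4$. Let $a,a'$ be the initial coefficients and $b,b'$ the final ones, so that $ba'<ab'$. Put $\alpha=\prod\alpha_i$ and $\beta=\prod\beta_i$. Then $a',b$ describe points of ray $5$ at model distances $\tau,\alpha\tau$, while $a,b'$ describe points of ray $1$ at model distances $\tau,\beta\tau$. Since $\min(a',b)<\max(a,b')$ and $\tau$ is arbitrary, monotonicity gives~\eqref{e:symmetry} for $K\ge\max(1,\beta)/\min(1,\alpha)$.

Scale $X$ to be $1$ at a point of $\ell_0$ over $s=1$. Property~\eqref{e:symmetry} has three consequences on $\ell_0\cap\Omega$, with lengths measured by $X$.
\begin{itemize}
\item Prolonging a segment at either end by a fraction $1/(2K)$ of its model length at most doubles its length. By iteration, $X$ is finite everywhere.
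\item Consecutive segments whose model lengths grow by factors of $2K$ have increasing lengths. So $\st X$ is unbounded in both directions.
\item A segment of model length zero can be followed, within model distance $1$, by any finite number of consecutive segments of increasing lengths. So its length is infinitesimal.
\end{itemize}
Thus $\st X=\xi(s)$ for a nondecreasing $\xi$, which is onto by convexity and hence continuous. The same holds for $Y$, and~\eqref{e:product} follows.

We may assume that the lines $t=s+c$ have a third direction of $E$. Their representatives are straight, so $\eta(s+c)=a_c\xi(s)+b_c$ for some reals $a_c>0$ and $b_c$. The left side is nondecreasing in $c$, and $\xi$ takes every real value, so $a_c$ is constant. Then $\eta(s+c)-\eta(s)$ does not depend on $s$. By continuity $\eta$ is affine, and so is $\xi$.

(iii) Let the given direction be horizontal, and write $a\sim b$ if $a/b-1$ is infinitesimal. An affine function that has no zero in $\Omega$ on an even line has constant sign at all finite values of the coordinate. It is therefore constant up to $\sim$ on that part of the line.

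Let $\ell_0$ be arbitrary, and choose $\ell_1,\ell_{-1}$ even. For $s\ne0$, the point $\ell_{\pm1}\cap m_s$ has $X\sim sc_\pm$ and $Y\sim\pm y_\pm$, where $c_\pm,y_\pm>0$ do not depend on $s$. Interpolating along $m_s$, the point $\ell_0\cap m_s$ has
\[
X\sim s\,\frac{y_-c_++y_+c_-}{y_++y_-}.
\]
By monotonicity, $\ell_0$ is even. The origin of the model was arbitrary, so this proves the first assertion.

Now let $s=t$ have a third direction, and take its representative through $\ell_0\cap m_0$. Scale the coordinates so that $\st X=s$ on $\ell_0\cap\Omega$ and this representative is $X=Y$. For $t\ne0$, the points of $\ell_t\cap\Omega$ have $Y\sim y_t$, and those with $s\ne0$ have $X\sim sc_t$, where $c_t>0$. The crossing with $X=Y$ gives $y_t\sim tc_t$.

The line $m_1$ has an equation $X=a+bY$ with $a\sim1$. Its crossing with $\ell_t$ gives
\[
0<a/c_t=(1+\epsilon)-bt(1+\epsilon')
\]
with $\epsilon,\epsilon'$ infinitesimal. This holds for every real $t\ne0$, so $b$ is infinitesimal. Hence $c_t\sim1$ and $y_t\sim t$. So $m_0$ is even, and (i) applies.
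\end{proof}

Applying Lemmas~\ref{l:represent} and~\ref{l:rigid} to every blow-up, we obtain the following.

\begin{corollary}\label{c:planes}
Parallel lines of a plane are both regular or both irregular. In a plane with three directions, either all lines are regular or none is. In a plane with more than three directions, all lines are regular.
\end{corollary}

\section{Complexity Bounds}\label{s:bounds}

\subsection{Splitting the Arrangement}

For a line $L$, define a vector $c_L$ indexed by the hyperplanes: $c_L(h)$ is $1$ if $L$ crosses $h$ from below to above, $-1$ if it crosses from above to below, and $0$ otherwise. Let $I(x)$ be the set of indices of the regular axes of $x$. Let $W(x)$ be the real span of the vectors $c_L$ of its irregular axes.

\begin{lemma}\label{l:split}
Both $I(x)$ and $W(x)$ are invariant under every $T_j$. No hyperplane is crossed by both a regular and an irregular line.
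\end{lemma}

\begin{proof}
The $j$th axis $L_j$ is unchanged by $T_j$. For $i\ne j$, the old and new axes $L_i,L_i'$ lie in one plane with $L_j$, and both cross $L_j$. If they are parallel, they are both regular or both irregular, and $c_{L_i'}=\pm c_{L_i}$ by Lemma~\ref{l:drift}.

Otherwise the three lines have different directions, so all or none of them are regular. If none is, the plane has no further direction. Orient the three lines so that positive multiples of their drifts sum to zero. Any line of the plane is parallel to one of them and is crossed by the other two from opposite sides. Hence $c_{L_i}+c_{L_j}+c_{L_i'}=0$, which proves the invariance.

It follows that $W=W(x)$ is the same at every vertex of $G$ and contains $c_L$ for every irregular line $L$. If a regular line crosses $h$ at $y$, then all the other axes of $y$ lie in $h$. So every vector in $W$ vanishes at $h$.
\end{proof}

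Call a hyperplane regular or irregular according to the lines that cross it. Let $Q$ and $Z$ be the flats through $x$ spanned by its regular and irregular axes, respectively. All lines in $Q$ are regular, since its vertices in $G$ are reached by the maps $T_i^{\pm1}$ with $i\in I(x)$. Hence an irregular hyperplane either contains $Q$ or misses $Q\cap G$. Likewise, a regular hyperplane either contains $Z$ or misses $Z\cap G$.

Two irregular hyperplanes have the same \emph{type} if every vector of $W$ takes the same value on both. There are at most $3^D$ types.

\subsection{The Irregular Part}

\begin{lemma}\label{l:monotone}
If $W$ contains a nonzero nonnegative vector, then $x$ is not pivotal.
\end{lemma}

\begin{proof}
Choose such a vector $c$ with minimal support. Any vector of $W$ supported within the support of $c$ is a multiple of $c$. Otherwise, since there are finitely many types, subtracting a suitable multiple of it from $c$ would contradict minimality.

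Let $H_0$ be the set of hyperplanes on which $c$ vanishes. At each vertex, $c$ is a nonzero combination of the vectors of the irregular axes, and each hyperplane through the vertex is crossed by just one axis. So every vertex lies on a hyperplane outside $H_0$.

Suppose that $x$ is pivotal. Choose $i$ with $h_i\notin H_0$, and cells $\sigma^-\notin U_i$ and $\sigma^+\in U_i$ at $x$ separated only by $h_i$. Let $\Gamma$ consist of the points of $G$ that lie weakly on the same side as $\sigma^\pm$ of every member of $H_0$. Take a vertex $y\in\Gamma$ on as many members of $H_0$ as possible, and let $L$ be an axis of $y$ that crosses a hyperplane outside $H_0$ at $y$. Then $L$ is irregular. It crosses no member of $H_0$, since the first such crossing on either side of $y$ would be a better choice of vertex. So $c_L$ is a nonzero multiple of $c$. Suitably oriented, $L$ crosses exactly the hyperplanes outside $H_0$, all of them upward.

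Let $\sigma_t\subset\Gamma$ be a cell along the edge from $L(t)$ to $L(t+1)$, taken on the same sides of the hyperplanes containing $L$ for all $t$. These cells form an increasing chain. Only finitely many hyperplanes separate $\sigma_0$ from $\sigma^-$ or $\sigma^+$, and $L$ crosses all of them. Hence $\sigma_{-t}\le\sigma^-$ and $\sigma^+\le\sigma_t$ for all large $t$. Thus $\sigma_t\in U_i$ and $\sigma_{-t}\notin U_i$ for all large $t$. This contradicts the recurrence of the event $\sigma_t\in U_i$ in both directions along $L$.
\end{proof}

In the remaining case we find a direction within $Q$ that can stand in for the vertical. For an integer $R\ge1$, let $\|\cdot\|_{x,R}$ be the $\ell_1$ norm on vectors parallel to $Q$, with respect to the basis
\[
b_i(x)=L_i(R)-x,\qquad i\in I(x).
\]
By~\eqref{e:regular} and convexity, every point of $Q$ at finite distance from $x$ in this norm lies in $G$. We identify a hyperplane $h$ with an affine function that is positive above it, and write $h'$ for the linear part.

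\begin{lemma}\label{l:vertical}
Suppose that $W$ contains no nonzero nonnegative vector. Then $I(x)\ne\emptyset$, and for each $R$ there is a vector $e_Q$ parallel to $Q$, with $\|e_Q\|_{x,R}=1$, such that
\[
h'(e_Q)\ge-|h(x)|/N
\]
for every regular hyperplane $h$ and every positive integer $N$.
\end{lemma}

\begin{proof}
The hyperplanes of one type are all crossed, in the same sense, by some irregular axis $L_i$. They occur arbitrarily far along it in both directions. Indeed, the tuples whose $i$th entry is the first or last of its type along $L_i$ form a set meeting each $T_i$-orbit in finitely many points, and such a set is null. We can therefore choose one hyperplane $g$ of each type with $g(x)>0$. Let $\Pi$ be the polyhedron in $Z$ on which all the chosen $g$ are nonnegative.

We claim that $\Pi\subset G$. For every line $L$ in $Z$, the vector $c_L\in W$ takes both signs. So if $L$ passes through a point of $\Pi\cap G$, it leaves $\Pi$ in both directions inside $G$. Starting from $x$ and sliding along axes, each time gaining one more of the chosen hyperplanes, we reach a vertex of $\Pi$ in $G$. Every edge of $\Pi$ from such a vertex ends at another vertex in $G$. The graph of $\Pi$ is finite and connected, so $\Pi$ is a polytope with all vertices in $G$. This proves the claim, which is trivial when $Z$ is a point.

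Write an upward vertical vector as $e=e_Q+e_Z$, with the summands parallel to $Q$ and $Z$. Scale it so that $\|e_Q\|_{x,R}\le1$. Then $x-Ne_Q\in Q\cap G$, where each chosen $g$ is positive. Hence
\[
g(x+Ne_Z)=g(x-Ne_Q)+Ng'(e)>0,
\]
and $x+Ne_Z\in\Pi\subset G$ for all $N$. Choosing hyperplanes with $g(x)<0$ instead shows that $x-Ne_Z\in G$.

If $e_Q=0$, every positive scaling of $e$ in ${}^*\R$ is allowed. Then $G$ contains a whole vertical line, which is impossible because $G$ meets no unbounded cell. So $e_Q\ne0$, and we may give it norm $1$. A regular $h$ either contains $Z$ or has no zero between the points $x\pm Ne_Z$. Thus $|h'(e_Z)|\le|h(x)|/N$, and the lemma follows from $h'(e)>0$.
\end{proof}

\subsection{The Regular Part}

By Lemma~\ref{l:monotone}, almost every pivotal tuple satisfies the hypothesis of Lemma~\ref{l:vertical}. After renumbering, there is therefore a $k\ge1$ such that the set $Y$ of tuples satisfying this hypothesis and having $I(x)=\{1,\dots,k\}$ contains pivotal tuples of measure $\varepsilon>0$. The set $Y$ is invariant under the $T_i$. Put $\gamma=1/(2k)$.

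\begin{lemma}\label{l:norms}
For almost every $x\in Y$ there is a $K$ such that the following hold for all $R\ge K$.
\begin{enumerate}
\item[(a)] At most $K$ hyperplanes meet $\{p\in Q:\|p-x\|_{x,R}\le R^{-1-\gamma}\}$.
\item[(b)] If $y=T_i^tx$ with $i\le k$ and $|t|\le R$, then $\|y-x\|_{x,R}\le K$ and $\|\cdot\|_{x,R}\le K\|\cdot\|_{y,R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{e:regular}, there is a $K_0$ such that each regular axis has $|a(-K_0)|\ge a(K_0)/2$, and $a(2R)\le2^{1+\gamma/2}a(R)$ for $R\ge K_0$. So $a(R)\le(2R/K_0)^{1+\gamma/2}a(K_0)$. For large $R$, the ball in (a) is thus contained in the convex hull of the points $L_i(\pm K_0)$, $i\le k$. A hyperplane meeting this hull meets one of the $k$ segments from $L_i(-K_0)$ to $L_i(K_0)$. There are at most $D+2kK_0$ such hyperplanes.

For (b), we must bound the norms of $y-x$ and of the vectors $b_j(y)$. For $y-x$ and $b_i(y)$ this follows from~\eqref{e:regular}. For $j\ne i$, the vector $b_j(y)$ joins two points $p$ of the plane spanned by $L_i$ and $L_j$, both with $|\Phi(p)-\Phi(x)|\le2R$.

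Suppose there were such points $p_\nu$ at scales $R_\nu\to\infty$ with $\|p_\nu-x\|_{x,R_\nu}>\nu$. The blow-up along $R_\nu$ is affine by Lemma~\ref{l:rigid}(i). In its coordinates the point $(p_\nu)$ is finite, and the two basis vectors have the independent standard parts $w_{L_i},w_{L_j}$. Its coefficients in that basis are then finite, a contradiction.
\end{proof}

We can now show that many pivotal vertices line up along $e_Q$, and that this is incompatible with the order on cells. We use the skew form of Bollob\'as's theorem, due to Frankl~\cite{frankl}. It states that if sets $A_a,B_a$ ($1\le a\le M$) have size at most $K$, with $A_a\cap B_a=\emptyset$ and $A_a\cap B_b\ne\emptyset$ for $a<b$, then $M\le\binom{2K}{K}$.

\begin{proof}[of Theorem~\ref{t:pivotal}]
Let $Y_K$ be the part of $Y$ on which Lemma~\ref{l:norms} holds with the constant $K$. Fix $K$ so that $\mu(Y\setminus Y_K)<\varepsilon/(2k+2)$, and put $C=kK^k$. We let $R$ be large. Implied constants depend only on $D$, $K$, and $\varepsilon$.

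\emph{Finding many pivotal vertices.} For $(t_1,\dots,t_k)\in\{1,\dots,R\}^k$, consider the walk $x_0=x$, $x_i=T_i^{t_i}x_{i-1}$. Call it successful if all the $x_i$ lie in $Y_K$ and $x_k$ is pivotal. The $T_i$ preserve $\mu$ and $Y$, so each walk succeeds for a set of $x$ of measure at least $\varepsilon/2$. Fix an $x\in Y_K$ with at least $\varepsilon R^k/2$ successful walks.

The tuple $x_k$ determines $t_1,\dots,t_k$ in turn, so these walks end at $\Omega(R^k)$ different vertices of $Q\cap G$. Keep one pivotal tuple for each. Write $\|\cdot\|=\|\cdot\|_{x,R}$. Applying Lemma~\ref{l:norms}(b) in both directions at each step, every endpoint $y$ satisfies
\[
\|y-x\|\le C,\qquad C^{-1}\|\cdot\|\le\|\cdot\|_{y,R}\le C\|\cdot\| .
\]

\emph{Lining them up.} Take $e_Q$ from Lemma~\ref{l:vertical} at $x$, and put
\[
\rho=R^{-1-2\gamma},\qquad\rho'=R^{-1-\gamma}/C .
\]
The ball of radius $C$ about $x$ in $Q$ is covered by $O(\rho^{-(k-1)})=O(R^{k-1/k})$ tubes of radius $\rho$ parallel to $e_Q$. One tube therefore contains $\Omega(R^{1/k})$ endpoints.

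Let $H(y)$ be the set of hyperplanes meeting the ball of radius $\rho'$ about an endpoint $y$ in $Q$. By Lemma~\ref{l:norms}(a), $|H(y)|\le K$, so this ball contains at most $K^D$ vertices. We can thus keep a constant fraction of the endpoints in the tube, pairwise more than $\rho'$ apart. Number them so that
\[
y_a=z+\lambda_ae_Q+r_a,\qquad\|r_a\|\le\rho,\qquad
\lambda_{a+1}-\lambda_a\ge\rho'-2\rho .
\]

Scale each regular hyperplane $h$ so that $h'$ has dual norm $1$ on $Q$. Then $|h(p)|$ is the distance from $p\in Q$ to $h\cap Q$. By Lemma~\ref{l:vertical},
\begin{equation}\label{e:up}
\st h'(e_Q)\ge0\quad\text{if $h$ meets the ball of radius $C$ about $x$ in $Q$.}
\end{equation}

In the basis $b_1(y_a),\dots,b_k(y_a)$, some coefficient of $e_Q$, say the $i$th, has absolute value at least $1/(kC)$. Let $h_a$ be the $i$th hyperplane of the tuple $y_a$. Its linear part vanishes on the other basis vectors, and $|h_a'(b_i(y_a))|\ge1/C$. Together with~\eqref{e:up}, this gives $h_a'(e_Q)\ge1/(kC^2)$. For large $R$ we conclude that
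\begin{equation}\label{e:rise}
h_a(y_b)\ge\frac{\rho'-2\rho}{kC^2}-2\rho>0\qquad(a<b).
\end{equation}

Since $y_a$ is pivotal, it has incident cells $\sigma_a^-\notin U_i$ and $\sigma_a^+\in U_i$ separated only by $h_a$. Passing to a constant fraction once more, we may assume that $i$ is the same for all $a$, and that all these cells lie on the same sides of the $D-k$ hyperplanes containing $Q$. There remain $M=\Omega(R^{1/k})$ vertices.

\emph{Comparing their cells.} Let $a<b$. As $U_i$ is an up-set, we cannot have $\sigma_a^+\le\sigma_b^-$. So some hyperplane $g$ lies below $\sigma_a^+$ and above $\sigma_b^-$. It does not contain $Q$, and $g(y_a)\ge0\ge g(y_b)$. It therefore meets the segment $y_ay_b\subset Q\cap G$ and is regular. Since $\lambda_b-\lambda_a$ is finite and positive, \eqref{e:up} gives
\[
|g(y_a)|+|g(y_b)|=g'(r_a-r_b)-(\lambda_b-\lambda_a)\,g'(e_Q)\le3\rho<\rho'.
\]
Hence $g\in H(y_a)\cap H(y_b)$. By~\eqref{e:rise}, $g\ne h_a$, so $g$ also lies below $\sigma_a^-$.

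Let $A_a$ and $B_a$ consist of the members of $H(y_a)$ below and above $\sigma_a^-$, respectively. These sets are disjoint and have size at most $K$, and we have just shown that $A_a\cap B_b\ne\emptyset$ for $a<b$. Thus $M\le\binom{2K}{K}$. But $K$ is fixed and $M=\Omega(R^{1/k})$, which is a contradiction for large $R$.
\end{proof}

Theorem~\ref{t:selection} now follows from Lemma~\ref{l:reduction}. Applied to the roof of a polyhedron, it gives Corollary~\ref{c:skeleton}.

\begin{thebibliography}{99}

\bibitem{aaag} O.~Aichholzer, F.~Aurenhammer, D.~Alberts, and B.~G\"artner. A novel type of skeleton for polygons. \emph{J. Universal Computer Science}, 1:752--761, 1995.

\bibitem{aw} F.~Aurenhammer and G.~Walzl. Straight skeletons and mitered offsets of nonconvex polytopes. \emph{Discrete Comput. Geom.}, 56:743--801, 2016.

\bibitem{brsss} J.~Balogh, O.~Regev, C.~Smyth, W.~Steiger, and M.~Szegedy. Long monotone paths in line arrangements. \emph{Discrete Comput. Geom.}, 32:167--176, 2004.

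\bibitem{begv} G.~Barequet, D.~Eppstein, M.~T. Goodrich, and A.~Vaxman. Straight skeletons of three-dimensional polyhedra. arXiv:0805.0022, 2008.

\bibitem{bs} I.~Benjamini and O.~Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.}, 6, paper 23, 2001.

\bibitem{db} N.~G. de Bruijn. Algebraic theory of Penrose's non-periodic tilings of the plane. \emph{Indag. Math.}, 43:39--66, 1981.

\bibitem{dum} A.~Dumitrescu. Monotone paths in line arrangements with a small number of directions. \emph{Discrete Comput. Geom.}, 33:687--697, 2005.

\bibitem{ess} H.~Edelsbrunner, R.~Seidel, and M.~Sharir. On the zone theorem for hyperplane arrangements. \emph{SIAM J. Comput.}, 22:418--429, 1993.

\bibitem{fw} S.~Felsner and H.~Weil. Sweeps, arrangements and signotopes. \emph{Discrete Appl. Math.}, 109:67--94, 2001.

\bibitem{frankl} P.~Frankl. An extremal problem for two families of sets. \emph{European J. Combin.}, 3:125--127, 1982.

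\bibitem{gs} H.~Graf and R.~Sauer. \"Uber dreifache Geradensysteme in der Ebene, welche Dreiecksnetze bilden. \emph{Sitzungsber. Bayer. Akad. Wiss.}, 119--156, 1924.

\bibitem{loeb} P.~A. Loeb. Conversion from nonstandard to standard measure spaces and applications in probability theory. \emph{Trans. Amer. Math. Soc.}, 211:113--122, 1975.

\bibitem{mat} J.~Matou\v sek. Lower bounds on the length of monotone paths in arrangements. \emph{Discrete Comput. Geom.}, 6:129--134, 1991.

\bibitem{ov} S.~Ovchinnikov. Max-min representation of piecewise linear functions. \emph{Beitr\"age Algebra Geom.}, 43:297--302, 2002.

\bibitem{pr} R.~Pinchasi and G.~Rote. On the maximum size of an anti-chain of linearly separable sets and convex pseudo-discs. arXiv:0707.0311, 2007.

\bibitem{sharir} M.~Sharir. Almost tight upper bounds for lower envelopes in higher dimensions. \emph{Discrete Comput. Geom.}, 12:327--345, 1994.

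\bibitem{zan} L.~Zanotti. Bounds on the number of pieces in continuous piecewise affine functions. arXiv:2503.09525, 2025.

\bibitem{zas} T.~Zaslavsky. Facing up to arrangements: face-count formulas for partitions of space by hyperplanes. \emph{Mem. Amer. Math. Soc.}, no.~154, 1975.

\end{thebibliography}
\end{document}
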